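\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\mathbf u}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\title[The linear Nusselt law in layered porous media]{The Linear Nusselt Law for Convection in Layered Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solutions of the unforced Darcy--Boussinesq system attain the linear law $\Nu\asymp R$ between the Nusselt and Rayleigh numbers. In finely layered media whose permeability contrast exceeds a power of $R$, every solution has $\Nu\le \frac9{64}R+2$, and there is a steady solution with $\Nu=\frac18R+O(1)$ which is asymptotically stable in two dimensions. We also prove the linear law for all large $R$ in fixed media. These can be homogeneous and isotropic outside two arbitrarily thin strips, in which the horizontal permeability grows without bound toward the walls.
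\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of convection is to determine how much heat or solute the flow carries across a layer. The answer is expressed by the Nusselt number $\Nu$, the ratio of the mean flux to the conductive flux, as a function of the Rayleigh number $R$. For a porous medium the classical prediction is $\Nu\asymp R$, which says that the flux is independent of the diffusivity \cite{NB}. In a homogeneous isotropic layer, upper bounds go back to Busse and Joseph \cite{BJ}. Doering and Constantin \cite{DC} proved $\Nu\le\frac9{256}R$ for large $R$, and the constant was lowered by Otero et al.\ \cite{Otero}. Two-dimensional simulations give $\Nu\approx0.0069R$ \cite{HNL}.

Much less is known about lower bounds. The conductive state always has $\Nu=1$, so the question is whether some solution attains the predicted rate, and preferably a stable one. Flows designed under an energy constraint attain it \cite{HCD,DT}, but they do not satisfy Darcy's law. The steady solutions computed in \cite{WCC} reach only $\Nu\sim R^{0.6}$. For Rayleigh--B\'enard convection with random forcing, F\"oldes and Park \cite{FP} recently proved a lower bound with exponent $7/192$, well below the exponent of the upper bounds.

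Sedimentary rocks are layered, and their permeability may change by many orders of magnitude from one layer to the next. Cao, Niu and Wang \cite{CNW} established the well-posedness of the layered model and asked how the disparity of the material parameters affects vertical transport. Later work justifies the sharp interface and thin layer limits of the model \cite{DW,SW} and shows that the Nusselt number is upper semicontinuous in the former \cite{SWW}. Fine layering acts like anisotropy \cite{MT}, and simulations indicate that anisotropy raises $\Nu$ at fixed vertical permeability \cite{DZS}.

In this paper we prove the linear law in two settings, with $R$ based on the harmonic means of the coefficients. The first consists of media with finitely many thin layers and a contrast larger than a power of $R$. It includes media of exactly the type considered in \cite{CNW}. There we show that
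\[
\tfrac18R-C\le\sup\Nu\le\tfrac9{64}R+2 ,
\]
where the supremum is over all solutions (Theorems \ref{upper} and \ref{stable}). The lower bound comes from a steady roll. In two dimensions this roll is stable, so all nearby initial data produce the same flux. In the second setting the medium is fixed, and we show that $cR\le\sup\Nu\le1+R/4$ for all large $R$ (Theorem \ref{fixed}). To our knowledge these are the first lower bounds for solutions of the Darcy--Boussinesq system that grow with $R$. The homogeneous isotropic layer itself is not covered.

When the horizontal permeability is infinite, Darcy's law reduces to Wooding's model \cite{Wooding}, which Menon and Otto \cite{MO} used to study fingering. Our starting point is that this model has exact rolls with a single horizontal Fourier mode. Similar solutions are known for the reduced equations of rapidly rotating convection \cite{BZ,HMK}. We show that the linearized advection about these rolls conserves a difference of an enstrophy and an energy. We use this in the way Marchioro \cite{Marchioro} used the corresponding quantity for the Navier--Stokes equations. The resulting estimates are strong enough to pass from the reduced model to the full system. The upper bound follows the method of Howard \cite{Howard}.

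Section 2 contains the model and the limiting rolls. Sections 3 and 4 treat laminated media, Section 5 treats fixed media, and Section 6 lists what remains open.

\section{Formulation of the Problem}

\subsection{Physical model}
Let $d=2$ or $3$ and $\Omega=(\mathbb R/L\mathbb Z)^{d-1}\times(0,1)$, with points $(x,z)$. In dimensionless form the system is
\begin{equation}\label{DB}
\dv\bu=0,\qquad \bu=-\mathbf K(\na P-\phi\,\mathbf e_z),\qquad
b\,\pa_t\phi+\bu\cdot\na\phi-\dv(D\na\phi)=0 .
\end{equation}
With $w=\bu\cdot\mathbf e_z$, the boundary conditions are
\begin{equation}\label{BC}
w|_{z=0}=w|_{z=1}=0,\qquad \phi|_{z=0}=R,\qquad\phi|_{z=1}=0 .
\end{equation}
The permeability $\mathbf K$ is diagonal, with horizontal entries $K_h(z)$ and vertical entry $K_v(z)$. We put $\gamma=1/K_h$ and $\rho=1/K_v$. The porosity $b(z)$ and the effective diffusivity $D(z)$ are measurable. We always assume that, for a fixed $M\geq2$,
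\[
M^{-1}\le b,D\le M,\qquad \int_0^1\frac{dz}{D}=\int_0^1\rho\,dz=1 .
\]
The model of \cite{CNW} is the case of piecewise constant coefficients with $K_h=K_v$. Our $D$ is the product $bD$ of that paper, and in its notation $R=\alpha\rho_0g(C_0-C_1)K_*H/(\mu D_*)$, where $K_*$ and $D_*$ are the harmonic means of $K$ and $bD$.

\begin{definition}\label{lam}
Let $\Lambda\ge1$ and $1/h\in\mathbb N$. A medium with positive piecewise constant $K_h,K_v$ is a \emph{$(\Lambda,h)$-laminate} if
\[
K_h,K_v\le M\Lambda,\qquad \frac1h\int_{(j-1)h}^{jh}K_h\ge\Lambda,\qquad \Big|\int_0^z(\rho-1)\Big|\le h
\]
for $1\le j\le1/h$ and $0\le z\le 1$. We then set $\va=\Lambda^{-1/2}+\Lambda h$.
\end{definition}

\begin{remark}\label{example}
The simplest example has $2/h$ isotropic layers of equal thickness, with permeability alternating between $2\Lambda$ and $(2-\frac1{2\Lambda})^{-1}$. The definition also allows nonperiodic layering, thin barriers of very low permeability, and the homogeneous anisotropic medium $K_v=1$, $K_h=\Lambda$.
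\end{remark}

\subsection{Weak formulation}
We normalize the measure so that $\Omega$ has volume one, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on $\Omega$ or $(0,1)$. A bar is the horizontal mean and a prime is $d/dz$. Let $V$ be the space of $H^1(\Omega)$ functions vanishing on the walls, with norm $\|\na\cdot\|$. Put $\zeta(z)=\int_0^zD^{-1}$ and $\phi_c=R(1-\zeta)$. Constants $c,C$ depend only on $L$ and $M$.

By a \emph{solution} we mean a global weak solution of \eqref{DB}--\eqref{BC} with
\[
0\le\phi\le R,\qquad \phi-\phi_c\in L^2_{\rm loc}([0,\infty);V),\qquad \bu\in L^2_{\rm loc}([0,\infty);L^2).
\]
The weak formulation contains the interfacial conditions and gives $b\,\pa_t\phi\in L^2_{\rm loc}(V^*)$. The range $[0,R]$ is preserved by the maximum principle. See \cite{CNW} for the Galerkin construction; our statements about time-dependent solutions are a priori. We define
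\[
\Nu=\limsup_{t\to\infty}\frac1{R^2t}\int_0^t\!\int_\Omega D|\na\phi|^2 .
\]
Testing with $\phi-\phi_c$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\int_\Omega b(\phi-\phi_c)^2+\int_\Omega D|\na\phi|^2=R\Big(R+\int_\Omega\frac{w\phi}D\Big),
\end{equation}
so $R\,\Nu$ is the mean vertical flux.

Let $\theta\in H^1(\Omega)$ be constant on each wall, and let $w$ be the vertical velocity that it generates through Darcy's law. Then $\bar w=0$. Eliminating the pressure, we find that the horizontal Fourier coefficients at a wave vector of length $\kappa>0$ satisfy
\begin{equation}\label{ode}
-(\gamma w_\kappa')'+\kappa^2\rho\,w_\kappa=\kappa^2\theta_\kappa,\qquad w_\kappa\in H^1_0(0,1).
\end{equation}
For $d=2$ we write $\bu=(-\psi_z,\psi_x)$ with $\bar\psi=0$ and $\psi=S\theta$. Then $\bu\cdot\na\phi=J(\psi,\phi)$, where $J(\psi,\phi)=\psi_x\phi_z-\psi_z\phi_x$. Wooding's model is obtained by replacing $S$ with $S_0\theta=\pa_x^{-1}(\theta-\bar\theta)$.

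\begin{lemma}\label{homog}
In a laminate with $\va\le1$ we have $\|w-(\theta-\bar\theta)\|\le C\va\|\na\theta\|$. If $d=2$, then $S\theta$ is bounded and $\|\na S\theta\|\le C\|\na\theta\|$.
\end{lemma}

\begin{proof}
We treat one Fourier coefficient, which we may take real, and drop the index. Note that $\kappa\ge2\pi/L$. Put $\|f\|_\kappa^2=\|f'\|^2+\kappa^2\|f\|^2$ and $|f|_*^2=\int(\gamma f'^2+\kappa^2\rho f^2)$, so that $\|f\|_\kappa^2\le M\Lambda|f|_*^2$.

Let $\tilde\theta$ agree with $\theta$ at the points $jh$, with $\tilde\theta'$ a constant multiple of $K_h$ on each cell $I=((j-1)h,jh)$. On $I$ we have $|\tilde\theta-\theta|\le\int_I|\theta'|$. Also $\int_I\rho\le3h$ and $\int_I\gamma\tilde\theta'^2=(\int_I\theta')^2/\int_IK_h$. Hence
\[
\int(1+\rho)(\tilde\theta-\theta)^2\le4h^2\|\theta'\|^2,\qquad
\int\gamma\tilde\theta'^2\le\Lambda^{-1}\|\theta'\|^2,\qquad\|\tilde\theta'\|^2\le M\|\theta'\|^2 .
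\]
Let $e=w-\tilde\theta$ and $r(z)=\int_0^z(\rho-1)$. Testing \eqref{ode} with $e$ gives
\[
|e|_*^2=-\int\gamma\tilde\theta'e'+\kappa^2\int\rho(\theta-\tilde\theta)e+\kappa^2\int r\,(\theta e)' .
\]
The last term is at most $\kappa h\|\theta\|_\kappa\|e\|_\kappa$. Therefore
\[
|e|_*\le C(\Lambda^{-1/2}+\kappa h\Lambda^{1/2})\|\theta\|_\kappa,\qquad
\|e\|_\kappa\le C(1+\kappa h\Lambda)\|\theta\|_\kappa .
\]
In particular $\|w'\|\le C\kappa\|\theta\|_\kappa$. If $\kappa h\ge1$, then $\|e\|\le\kappa^{-1}\|e\|_\kappa\le C\va\|\theta\|_\kappa$. If $\kappa h\le1$, the identity $\|e\|^2=\int\rho e^2+2\int ree'$ gives
\[
\|e\|\le\kappa^{-1}|e|_*+2h\|e'\|\le C\va\|\theta\|_\kappa .
\]
Summing over the modes proves both estimates. Finally, testing \eqref{ode} with $w$ gives $\|w\|_\kappa\le M\Lambda\|\theta\|_\kappa$, so the Fourier series of $S\theta$ converges uniformly.
\end{proof}

For $d=2$ we write $[f_1,f_2,f_3]=\int_\Omega J(f_1,f_2)f_3$. On functions that are constant on each wall, this bracket is antisymmetric in its three entries. We shall use Wente's inequality \cite{Wente},
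\begin{equation}\label{wente}
|[f_1,f_2,f_3]|\le C\|\na f_1\|\|\na f_2\|\|\na f_3\|,\qquad f_i\in V .
\end{equation}
It holds for compactly supported functions in the plane, and it transfers to $\Omega$ through a conformal map onto an annulus.

\subsection{The limiting rolls}
We recall the standard facts about the problem
\begin{equation}\label{logistic}
y''+(\mu-\tfrac12y^2)y=0,\qquad y(0)=y(1)=0,
\end{equation}
where $\mu$ is a bounded function with $\inf\mu>\pi^2$. There is exactly one positive solution $y_\mu$ \cite{BO}. By uniqueness and the method of sub- and supersolutions, it lies above every nonnegative subsolution, increases with $\mu$, and depends continuously on $\mu$.

\begin{lemma}\label{profile}
Let $\mu=\beta^2$ be a large constant, $y=y_\mu$ and $g=\beta^2-y^2/2$. Put $\omega(z)=z(1-z)$. Then $g>0$, $0\le g^2-y'^2\le\pi^4$, and
\begin{equation}\label{decay}
\Big|\int_0^1g-\sqrt8\,\beta\Big|\le C,\qquad y\ge c\beta\min(1,\beta\omega),\qquad |y'|\le g\le C\beta^2e^{-c\beta\omega}.
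\end{equation}
\end{lemma}

\begin{proof}
The maximum principle gives $g>0$, so $y$ is concave. The function $g^2-y'^2$ has derivative zero and thus equals $g_0^2$, where $g_0=\min g$. Since $-y''=gy$ and $y>0$, we have $g_0\le\pi^2$. Hence
\[
2\max y\le\int_0^1 g\le2\max y+\pi^2,\qquad \max y=\sqrt{2(\beta^2-g_0)},
\]
which gives the first estimate. On any subinterval $(z_0,z_0+2\pi/\beta)$ the function $\beta\sin(\beta(z-z_0)/2)$ is a subsolution, which gives the second. Finally, $Y=\sqrt2\beta-y$ satisfies $Y''=\frac12y(\sqrt2\beta+y)Y\ge c\beta^2Y$ where $\beta\omega\ge1$. Comparison with exponentials gives $Y\le C\beta e^{-c\beta\omega}$, and $g\le\sqrt2\beta Y$.
\end{proof}

Let $k\in(2\pi/L)\mathbb N$ and $F>k^2\sup D^2+\pi^2$. Solve \eqref{logistic} in the variable $\zeta$ with $\mu=F-k^2D^2$, and call the solution $B(z)$. Then
\begin{equation}\label{Beq}
(DB')'-k^2DB+GB=0,\qquad G:=(F-\tfrac12B^2)/D .
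\end{equation}
Define
\[
W=B\cos kx,\qquad \Psi=k^{-1}B\sin kx,\qquad \phi_*=W+\int_z^1G .
\]
We have $\Psi=S_0\phi_*$, and $J(\Psi,W)=BB'$ contains no second harmonic. Consequently
\[
J(\Psi,\phi_*)=BB'-GW=\dv(D\na\phi_*) .
\]
Thus $\phi_*$ is an exact steady solution of Wooding's model with flux $F$. Since $B>0$ solves \eqref{Beq}, for $f\in H^1_0(0,1)$ we have
\begin{equation}\label{A}
A(f):=\int_0^1\big(Df'^2+(k^2D-G)f^2\big)=\int_0^1D\Big(f'-\frac{B'}Bf\Big)^2\ge0 .
\end{equation}
Both existence proofs rest on the following identity.

\begin{lemma}\label{identity}
Let $\theta$ and $\psi$ be trigonometric polynomials in $x$ with $H^1$ coefficients, constant on each wall. Then
\[
\big(J(\Psi,\theta)+J(\psi,W),\,-\theta_{xx}-k^2\psi_x\big)=[W,\ \theta-\psi_x,\ \theta_x+k^2\psi].
\]
\end{lemma}

\begin{proof}
We use $\Psi_x=W$ and $W_x=-k^2\Psi$. After one integration by parts in $x$, the term $-\theta_{xx}$ contributes $[W,\theta-\psi_x,\theta_x]+k^2[\Psi,\psi,\theta_x]$. The term $-k^2\psi_x$ contributes $k^2[\Psi,\psi_x,\theta]+k^2[W,\psi,\psi_x]$. By translation invariance, $[\Psi,\psi,\theta_x]+[\Psi,\psi_x,\theta]=-[W,\psi,\theta]$. Adding the two contributions gives the result.
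\end{proof}

\section{Upper Bound in Laminated Media}

\begin{theorem}\label{upper}
Let $d=2$ or $3$ and $R\ge1$. There is $c_0=c_0(L,M)>0$ such that, in any laminate with $\va R^3\le c_0$, every solution satisfies $\Nu\le\frac9{64}R+2$.
\end{theorem}

\begin{proof}
Let $\langle\cdot\rangle$ be the average over $(0,t)$, and put
\[
j=\langle\overline{w\phi}\rangle,\qquad \sigma^2=\big\langle\overline{(\phi-\bar\phi)^2}\big\rangle,\qquad q=-D\langle\bar\phi\rangle',\qquad F=R+\int_0^1\frac jD .
\]
For the given medium $F$ stays bounded as $t\to\infty$, and $o(1)$ refers to this limit. We have $\sigma\in H^1_0(0,1)$. By \eqref{energy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{diss}
R^2\le\int_0^1\Big(\frac{q^2}D+D\sigma'^2\Big)\le\Big\langle\int_\Omega D|\na\phi|^2\Big\rangle=RF+o(1).
\end{equation}
The horizontal mean of \eqref{DB} gives $(j+q)'=O(1/t)$ uniformly. Since $\int q/D=R$, it follows that $j+q=F+o(1)$ uniformly. Hence $e=F-q-\sigma^2$ equals $j-\sigma^2+o(1)$, and Lemma \ref{homog} yields
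\[
\|e\|\le\Big\langle\|w-(\phi-\bar\phi)\|\,\sup_z\|\phi-\bar\phi\|_{L^2_x}\Big\rangle+o(1)\le C\va RF+o(1).
\]

Let $s^2=\int\sigma^2/D=F-R-\int e/D$, and choose $z_0$ with $\sigma(z_0)=s$. By \eqref{diss},
\[
RF+o(1)\ge2\int_0^{z_0}q\sigma'-2\int_{z_0}^1q\sigma'\ge4\Big(Fs-\frac{s^3}3\Big)-2\|e\|\|\sigma'\| .
\]
Pass to the limit along times for which $F\to R\,\Nu$ and $s$ converges. The limits satisfy $s^2\le F(1+C\va R)$, and therefore
\[
\tfrac83s\,(1-C\va R)\le R+C\va R^{3/2}F^{1/2},\qquad F\le R+s^2+C\va RF .
\]
For small $c_0$ these inequalities first give $F\le CR^2$. They then give $s\le\frac38R+C\va R^{5/2}$ and $F\le R+\frac9{64}R^2+C\va R^{7/2}$, which proves the theorem.
\end{proof}

\section{Existence and Stability of Rolls in Laminated Media}

\begin{theorem}\label{stable}
There are an absolute exponent $p>3$ and constants $R_0,C$ depending only on $L,M$ with the following property. Let $R\ge R_0$, and let the medium be a laminate with $\va\le R^{-p}$.
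\begin{enumerate}
\item For $d=2,3$, problem \eqref{DB}--\eqref{BC} has a steady solution $\phi_s$ with
\[
|\Nu(\phi_s)-R/8|\le C .
\]
\item For $d=2$, every solution with $\|\phi(0)-\phi_s\|\le R^{-p}$ converges exponentially in $L^2$ to a horizontal translate of $\phi_s$, and $\Nu(\phi)=\Nu(\phi_s)$.
\end{enumerate}
\end{theorem}

A two-dimensional solution is also a three-dimensional one, so we take $d=2$. From now on $X\preceq Y$ means that $X\le R^aY$ for $R\ge R_0$, where $a$ is an absolute exponent. The value of $a$ may change from line to line, but it never depends on $p$, which is chosen last.

Take $k=2\pi/L$. In the variable $\zeta$, the profile $B$ lies between $y_{\mu_-}$ and $y_{\mu_+}$, where $\mu_\pm=F-k^2M^{\mp2}$. Lemma \ref{profile} therefore gives
\[
\phi_*|_{z=0}=F-\frac12\int_0^1B^2d\zeta=\sqrt{8F}+O(1).
\]
By continuity we can fix $F$ so that $\phi_*|_{z=0}=R$, and then $F=R^2/8+O(R)$. The same comparison and \eqref{Beq} give
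\[
B+|B'|+|G|\le CR^3,\qquad\max B\ge1,\qquad\omega\preceq B\preceq\omega .
\]
We also have
\begin{equation}\label{gap}
\|(f-sB)'\|^2\preceq A(f)\qquad\text{for } f\in H^1_0(0,1),\quad s=(bf,B)/(bB,B).
\end{equation}
Indeed, the spectral gap of the Dirichlet Laplacian can be written as
\[
3\pi^2\min_s\int_0^1\sin^2(\pi z)(v-s)^2\le\int_0^1\sin^2(\pi z)v'^2 .
\]
With $v=f/B$ this gives $\|f-sB\|^2\preceq A(f)$. Since $A(f-sB)=A(f)$, the first formula in \eqref{A} then bounds the derivative.

The linearization of Wooding's model at $\phi_*$ is the operator $\cL:V\to V^*$ given by
\[
\cL\theta=\cN\theta-G(\theta-\bar\theta)-\dv(D\na\theta),\qquad \cN\theta=J(\Psi,\theta)+J(S_0\theta,W).
\]
We first construct a Lyapunov functional for $\cL$ that is equivalent to the $L^2$ norm. Let $N=\lceil R^2\rceil$.

\begin{lemma}\label{multiplier}
There is an operator $\Pi$, symmetric for the product $(b\,\cdot,\cdot)$, with norm $\preceq1$ on $L^2$ and on $V$, such that $\|\theta\|^2\preceq(b\theta,\Pi\theta)$ and
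\begin{equation}\label{coercive}
\|\na\theta\|^2\preceq(\cL\theta,\Pi\theta)\qquad\text{for all }\theta\in V\text{ with }(b\theta,W_x)=0 .
\end{equation}
It preserves evenness in $x$, and $\Pi W_x=2W_x$. Moreover $\Pi=\lambda I+\tilde\Pi$, where $0<\lambda\preceq1$ and the range of $\tilde\Pi$ contains only wavenumbers below $Nk$.
\end{lemma}

\begin{proof}
Let $\theta^{(n)}$ be the part of $\theta$ with wavenumber $nk$. Write $\theta^{(0)}=\tau$ and $\theta^{(1)}=f_1\cos kx+f_2\sin kx$, and let $\theta^{\rm lo}=\tau+\theta^{(1)}$ and $\theta^{\rm hi}=\theta-\theta^{\rm lo}$.

\noindent\textbf{High modes.} Put
\[
\Pi_2\theta=\sum_{n\ge2}\big(\min(n,N)^2-1\big)\theta^{(n)} .
\]
The operator $\cN$ couples only adjacent values of $n$. Apply Lemma \ref{identity} to $\theta^{(n)}+\theta^{(n+1)}$, with $n\ge1$ and with $\psi$ given by $S_0$. The right side vanishes, so
\[
\big((n+1)^2-1\big)(\cN\theta^{(n)},\theta^{(n+1)})+(n^2-1)(\cN\theta^{(n+1)},\theta^{(n)})=0 .
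\]
Thus all pairs with $n<N$ cancel in $(\cN\theta,\Pi_2\theta)$. With $\vartheta=\sum_{n\ge N}\theta^{(n)}$, what remains is $(N^2-1)[S_0\vartheta,W,\vartheta]$. Now
\[
|[S_0\vartheta,W,\vartheta]|+\int_\Omega|G|\vartheta^2\le CR^3N^{-2}\|\na\vartheta\|^2\le\frac12\int_\Omega D|\na\vartheta|^2 .
\]
For $2\le n<N$, the other terms of $\cL$ give on each Fourier coefficient $f$ the form $A(f)+(n^2-1)k^2\int Df^2$. By \eqref{A} we conclude that
\begin{equation}\label{high}
\|\na\theta^{\rm hi}\|^2\preceq(\cL\theta,\Pi_2\theta).
\end{equation}

\noindent\textbf{Low modes.} A direct calculation gives $\cN\theta^{\rm lo}=(Bf_1)'+\tau'W$. With $\Pi_0\theta=\tau+2\theta^{(1)}$ it follows that
\[
(\cL\theta^{\rm lo},\Pi_0\theta)=\int_0^1D\tau'^2+A(f_1)+A(f_2)=:\cD_0 .
\]
The constraint in \eqref{coercive} reads $(bf_2,B)=0$. By \eqref{gap}, $\cD_0$ therefore controls all of $\theta^{\rm lo}$ except the number $s=(bf_1,B)/(bB,B)$.

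To control $s$, define $\chi\in H_0^1(0,1)$ by $\chi'=\|B\|^2-B^2$. The function $B^2$ vanishes at $0$, reaches $1$, and has Lipschitz constant $\preceq1$. Hence $1\preceq\|\chi'\|$. The operator
\[
\Pi_1\theta=(bf_1,B)\chi+2(b\tau,\chi)W
\]
is symmetric for $(b\,\cdot,\cdot)$. By \eqref{Beq} and \eqref{gap},
\begin{align*}
(\cL\theta^{\rm lo},\Pi_1\theta)&=(bf_1,B)(D\tau'-Bf_1,\chi')+(b\tau,\chi)(B^2,\tau')\\
&\ge(bB,B)\|\chi'\|^2s^2-R^a\big(|s|\cD_0^{1/2}+\cD_0\big).
\end{align*}
Let $\lambda_1$ be a sufficiently negative power of $R$. Then $\Pi_0+\lambda_1\Pi_1\ge\frac12$ on the low modes, and
\[
\|\na\theta^{\rm lo}\|^2\preceq\big(\cL\theta^{\rm lo},(\Pi_0+\lambda_1\Pi_1)\theta\big).
\]

Finally, $|(\cL\theta^{\rm hi},(\Pi_0+\lambda_1\Pi_1)\theta)|\preceq\|\na\theta^{\rm hi}\|\|\na\theta^{\rm lo}\|$. By \eqref{high} and Young's inequality, $\Pi=\Pi_0+\lambda_1\Pi_1+\lambda_2\Pi_2$ satisfies \eqref{coercive} when $\lambda_2$ is a sufficiently large power of $R$. The other properties follow from the construction, with $\lambda=\lambda_2(N^2-1)$.
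\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
\textbf{Existence.} Let $V_e$ be the space of even functions in $V$. They all satisfy the constraint in \eqref{coercive}. The operator $\cL:V_e\to V_e^*$ is a compact perturbation of $-\dv D\na$. By Lemma \ref{multiplier} it is therefore invertible, with $\|\cL^{-1}\|\preceq1$.

Put $E=S-S_0$. The function $\phi_*+\theta$ is a steady solution exactly when
\begin{equation}\label{fp}
\cL\theta=-J(E\phi_*,\phi_*+\theta)-J(E\theta,\phi_*)-J(S\theta,\theta).
\end{equation}
By Lemma \ref{homog}, $E\phi_*=e(z)\sin kx$ with $\|e\|\preceq\va$ and $\|e'\|\preceq1$. Hence $\|E\phi_*\|_\infty\preceq\va^{1/2}$. Also $\|E\theta\|\le C\va\|\na\theta\|$ and $\|\na\phi_*\|_\infty\preceq1$. By antisymmetry of the bracket, the constant and linear terms on the right of \eqref{fp} have norms $\preceq\va^{1/2}$, as an element of $V^*$ and as a map $V\to V^*$ respectively. The bilinear term has norm at most $C$, by \eqref{wente} and Lemma \ref{homog}.

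For large $p$ the contraction principle gives a solution $\theta_s\in V_e$ with $\|\na\theta_s\|\preceq\va^{1/2}$. Set $\phi_s=\phi_*+\theta_s$. Testing its equation with $(\phi_s-R)_+$ and $(-\phi_s)_+$ shows that $0\le\phi_s\le R$. Identity \eqref{energy} also holds for $\phi_*$ and gives $\int_\Omega D|\na\phi_*|^2=RF$. Hence $\Nu(\phi_s)=F/R+O(1)=R/8+O(1)$.

\noindent\textbf{Choice of the translate.} Let $Z(t)=\int_\Omega b\,\phi(t)Be^{-ikx}$. For $\phi_s$ this number is real and close to $\frac12(bB,B)\ge cR^2$. As long as $Z\ne0$, choose $x_0(t)$ continuously so that $Ze^{ikx_0}>0$, starting from the value nearest to zero. Then $x_0$ is locally $H^1$, and
\[
\theta=\phi(x+x_0(t),z,t)-\phi_s
\]
satisfies $(b\theta,W_x)=0$, $|\theta|\le R$ and $\|\theta(0)\|\preceq R^{-p}$. Its equation is
\begin{equation}\label{mod}
b\,\pa_t\theta+\cL_s\theta+J(S\theta,\theta)=\dot x_0\,b\,\pa_x(\phi_s+\theta),
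\end{equation}
where $\cL_s$ is the linearization of the full system at $\phi_s$. The bounds used for \eqref{fp} show that $\|\cL_s-\cL\|_{V\to V^*}\preceq\va^{1/2}$.

While $\|\theta\|\le1$ we have $|Z|\ge1$. Test \eqref{mod} with $W_x$. The time derivative drops out and the right side is $k^2|Z|\dot x_0$, so $|\dot x_0|\preceq\|\na\theta\|$.

\noindent\textbf{Decay.} Now test \eqref{mod} with $\Pi\theta$. Since $(b\,\pa_x\phi_*,\Pi\theta)=2(bW_x,\theta)=0$, the right side is $\preceq(\va^{1/2}+\|\theta\|)\|\na\theta\|^2$. With $\psi=S\theta$ and $\eta=\tilde\Pi\theta$, the cubic term is
\[
[\psi,\theta,\eta]=\int_\Omega\theta\psi_z\eta_x-\int_\Omega\theta(\theta-\bar\theta)\eta_z-\int_\Omega\theta\,(E\theta)_x\,\eta_z .
\]
Because $\eta$ has only wavenumbers below $Nk$, we have $\|\eta_x\|_\infty+\|\eta_z\|_{L^2_zL^\infty_x}\preceq\|\na\theta\|$. Together with $\|\theta\|_{L^\infty_zL^2_x}\le\|\na\theta\|$, this shows that the first two integrals are $\preceq\|\theta\|\|\na\theta\|^2$. The third is $\preceq\va\|\na\theta\|^2$, by Lemma \ref{homog} and $|\theta|\le R$. Hence \eqref{coercive} gives
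\[
\frac d{dt}(b\theta,\Pi\theta)\le-\big(R^{-a}-R^a(\va^{1/2}+\|\theta\|)\big)\|\na\theta\|^2 .
\]
For large $p$, a continuity argument shows that the factor in parentheses stays above $R^{-a}/2$ for all time. Thus $\|\theta(t)\|^2$ and $\int_t^\infty\|\na\theta\|^2$ decay exponentially. It follows that $x_0(t)$ converges exponentially and that $\Nu(\phi)=\Nu(\phi_s)$.
\end{proof}

\begin{remark}
Take the isotropic two-component medium of Remark \ref{example}, with $\Lambda$ an integer and $h=\Lambda^{-2}$. In this one medium,
\[
\tfrac18R-C\le\sup\Nu\le\tfrac9{64}R+2\qquad\text{for }R_0\le R\le(\Lambda/4)^{1/(2p)} .
\]
The leading constants do not depend on the period, nor on the profiles of porosity and diffusivity. In particular, no bound $\Nu=o(R)$ can hold uniformly over the media of \cite{CNW}.
\end{remark}

\section{The Linear Law in a Fixed Medium}

\begin{theorem}\label{fixed}
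There is an absolute exponent $p$ with the following property. Let $d=2$ or $3$, $D=K_v=1$ and $K_h=1/\gamma$, where $\gamma$ is Lipschitz, positive in $(0,1)$, and
\begin{equation}\label{gamma}
\gamma\le M\omega^p,\qquad|\gamma'|\le M\sqrt\gamma,\qquad\omega=z(1-z).
\end{equation}
Then every solution has $\Nu\le1+R/4$. Moreover, there are $c_1>0$ and $R_0$, depending only on $L,M$, such that for every $R\ge R_0$ there is a steady solution with $\Nu\ge c_1R$.
\end{theorem}

For any $\ell>0$ the function $\gamma=\min(1,(\omega/\ell)^p)$ satisfies \eqref{gamma} for some $M$. This medium is homogeneous and isotropic wherever $\omega\ge\ell$. It is then far from Wooding's model. The roll $\phi_*$ is still an accurate approximate solution, because its velocity is almost vertical away from the walls. The difficulty is to invert the linearized operator.

\begin{proof}
For the upper bound, \eqref{ode} gives $\|w\|\le\|\phi-\bar\phi\|\le R/2$. Hence $\int_\Omega w\phi\le R^2/4$, and we apply \eqref{energy}. For the lower bound we take $d=2$.

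\noindent\textbf{Parameters.} Let $\nu>0$ be a small constant, to be chosen in terms of $L,M$. The constants $C$ below do not depend on $\nu$, but $R_0$ does. Choose $k\in(2\pi/L)\mathbb N$ with $k^2=(1-\nu)R+O(R^{1/2})$. Let $\beta$ range over $[\nu R/6,\nu R]$, and put $F=k^2+\beta^2$. Then $B=y_{\beta^2}$ and $G=k^2+g$ in the notation of Lemma \ref{profile}. For large $R$,
\begin{equation}\label{param}
\beta\le2\nu k^2,\qquad F\le2\beta^2,\qquad\phi_*|_{z=0}=k^2+\sqrt8\,\beta+O(1).
\end{equation}
Until the last step we replace $\gamma$ by $\gamma+\delta$, where $0<\delta\le R^{-p}$. All estimates are uniform in $\delta$ and $\beta$. Let $m=1+\beta\omega$. From \eqref{gamma} and \eqref{decay} we get
\begin{gather}
|\gamma'|\le C\omega,\qquad\frac{\gamma'^2}\gamma+\gamma\frac{m'^2}{m^2}\le C,\qquad
\gamma\,(|B'|+|B''|+g+|g'|)\preceq R^{-p},\label{small}\\
mg\le C\beta^2,\qquad m\omega^2(B'/B)^2\le C .\label{weights}
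\end{gather}

We prescribe the flux $F$ and leave the bottom value free. Let $X$ be the space of even, $2\pi/k$-periodic $H^1$ functions that vanish at $z=1$ and are constant at $z=0$. We seek $\phi\in X$ with
\begin{equation}\label{flux}
(\na\phi,\na\eta)+[S\phi,\phi,\eta]=F\,\eta|_{z=0}\qquad\text{for all }\eta\in X .
\end{equation}
The roll $\phi_*$ satisfies this with $S_0$ in place of $S$. In this section we set
\[
\cL\theta=\cN\theta-G\psi_x-\Delta\theta,\qquad\cN\theta=J(\Psi,\theta)+J(\psi,W),\qquad\psi=S\theta,
\]
where $-\Delta:X\to X^*$ is defined by the form $(\na\theta,\na\eta)$. Write $\theta=\sum_{n\ge0}\theta_n\cos nkx$, $\psi_x=\sum_{n\ge1}w_n\cos nkx$ and $\xi=\theta-\psi_x$. With $\kappa=nk$ and $\Gamma f=-(\gamma f')'$, equation \eqref{ode} becomes $\xi_n=\kappa^{-2}\Gamma w_n$ for $n\ge1$. Equivalently, $\xi_x=(\gamma\psi_z)_z$.

\noindent\textbf{Bounds for the velocity.} Completing the square and using \eqref{small}, we find
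\begin{equation}\label{xiw}
(\xi_n,w_n)\ge0,\qquad(\xi_n,mw_n)=\kappa^{-2}\int\gamma w_n'(mw_n)'\ge-C\kappa^{-2}\int mw_n^2 .
\end{equation}
Since $\xi_n$ vanishes at both ends, $y=w_n'$ satisfies in the same way
\[
(\xi_n',my)=\kappa^{-2}\int(\gamma y)'(my)'\ge-\frac1{4\kappa^2}\int\gamma m\Big(\frac{\gamma'}\gamma-\frac{m'}m\Big)^2y^2\ge-C\kappa^{-2}\int my^2 .
\]
As $\theta_n=w_n+\xi_n$ and $k$ is large, it follows that
\begin{equation}\label{wbound}
\int mw_n^2\le4\int m\theta_n^2,\qquad\int mw_n'^2\le4\int m\theta_n'^2 .
\end{equation}
The same holds with $m$ replaced by $1$. In particular $\|S\theta\|_\infty+\|\na S\theta\|\le C\|\na\theta\|$, and $\cL+\Delta$ maps $X$ to $L^2$ with norm $\preceq1$.

Suppose now that $\theta\in X$ and $\cL\theta=f\in L^2$. Then $\theta\in H^2$, $\theta_0'(0)=0$, and $\|\theta\|_{H^2}\preceq\|f\|+\|\na\theta\|$. Put
\[
\cD=\sum_{n\ge2}\big(\kappa^2A(\theta_n)+\kappa^4\|\theta_n\|^2\big),\qquad Q=\int_\Omega m\theta_z^2 .
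\]
By \eqref{A}, $\|\na\theta\|^2+\|\na\theta_x\|^2\preceq\cD+Q$. We shall prove that $\cD+Q\preceq\|f\|^2$. We first test the equation with
\[
\Theta=-\theta_{xx}-(\gamma\theta_z)_z-k^2\psi_x .
\]

\noindent\textbf{The advective term.} By density we may compute $(\cN\theta,\Theta)$ for a finite Fourier sum. Write $\equiv$ for equality up to an error $\preceq R^{-p}(\cD+Q)$. By \eqref{small}, this covers every integral of $\gamma B'$ or $\gamma B''$ against two of $\psi,\na\psi,\na\psi_x,\na\theta,\na\theta_x$. A term containing $B'\xi_x$ takes this form after one integration by parts in $z$. No boundary terms arise below, since $W$, $\psi$ and $\theta_x$ vanish on the walls.

Lemma \ref{identity} gives
\[
(\cN\theta,-\theta_{xx}-k^2\psi_x)\equiv\int W_x\xi_z\theta_x+k^2\int W_x\xi_z\psi .
\]
Next, $\cN\theta=(W\theta_z-W_x\psi_z)+(W_z\psi_x-\Psi_z\theta_x)$, and the second part contains $B'$. Integrating by parts and using $\gamma\psi_{zz}=\xi_x-\gamma'\psi_z$, we obtain
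\[
(\cN\theta,-(\gamma\theta_z)_z)\equiv-\frac12\int\gamma'W\theta_z^2-\int W_x\theta_z\xi_x+\int\gamma'W_x\theta_z\psi_z .
\]
The two terms that contain both $\theta$ and $\xi$ add up to
\[
[\theta,\xi,W_x]=[\xi,W_x,\psi_x]\equiv k^2\int W\xi_z\psi_x .
\]
Adding $k^2\int W_x\xi_z\psi$ gives
\[
k^2\int\xi_z(W\psi)_x=k^2\int\xi_x(W\psi)_z\equiv k^2\int(\gamma\psi_z)_zW\psi_z\equiv\frac{k^2}2\int\gamma'W\psi_z^2 .
\]
Thus only terms containing $\gamma'$ survive:
\[
(\cN\theta,\Theta)\equiv\int\gamma'\Big(W_x\theta_z\psi_z-\frac12W\theta_z^2+\frac{k^2}2W\psi_z^2\Big).
\]
Since $|\gamma'|B\le Cm$, the right side is at most $CQ$ in absolute value, by \eqref{wbound}.

\noindent\textbf{The diffusive term.} Fix $n\ge1$ and drop the index. Put $\lambda=\kappa^2-k^2$ and $U=\Gamma\theta+k^2\xi$. The coefficients of $-\Delta\theta-G\psi_x$ and of $\Theta$ are
\[
-\theta''-g\theta+\lambda\theta+(k^2+g)\xi\qquad\text{and}\qquad\lambda\theta+U .
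\]
Their scalar product equals
\[
\lambda A(\theta)+\lambda^2\|\theta\|^2+\big\{\lambda(\theta,U)+k^2(\xi,\lambda\theta+U)\big\}+\big\{\lambda(g\xi,\theta)-(gw,U)\big\}-(\theta'',U).
\]
The first brace is nonnegative, because $\xi=\Gamma(\kappa^2+\Gamma)^{-1}\theta$ and $\Gamma$ is nonnegative and self-adjoint under Dirichlet conditions. Each term in the second brace contains both $\Gamma$ and $g$. After integration by parts, \eqref{small} shows that it is $\preceq R^{-p}\|\theta'\|^2$ in absolute value, uniformly in $n$. For the last term we use the pointwise bound $y''(\gamma y')'\ge-\gamma'^2y'^2/(4\gamma)$, which gives
\[
-(\theta'',U)=\int\theta''(\gamma\theta')'+k^2\|\xi'\|^2+\frac{k^2}{\kappa^2}\int w''(\gamma w')'\ge-C\|\theta'\|^2 .
\]
The mode $n=0$ contributes $\int\theta_0''(\gamma\theta_0')'\ge-C\|\theta_0'\|^2$. We have $\lambda=0$ for $n=1$ and $\lambda\ge\frac34\kappa^2$ for $n\ge2$. Summing over $n$ and adding the advective term, we obtain for large $p$
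\begin{equation}\label{first}
\cD\le CQ+C|(f,\Theta)| .
\end{equation}

\noindent\textbf{The reverse inequality.} For $n\ge2$, write $\theta_n'=(\theta_n'-\theta_nB'/B)+\theta_nB'/B$. Then \eqref{A}, \eqref{weights} and Hardy's inequality give
\[
\int m\theta_n'^2\le C\beta A(\theta_n)+C\|\theta_n'\|^2\le C\beta A(\theta_n)+C\beta^2\|\theta_n\|^2 .
\]
By \eqref{param},
\begin{equation}\label{Qhigh}
\sum_{n\ge2}\int m\theta_n'^2\le C\nu\cD .
\end{equation}

Let $v=\theta_1$. We integrate the equation for $n=0$ and insert the result in the equation for $n=1$. This gives
\begin{gather}
\theta_0'=\tfrac12B(v+w_1)-\int_0^zf_0,\label{mode0}\\
-v''-gv+\tfrac12B^2v+\big\{(k^2+g)\xi_1+\tfrac12B^2w_1\big\}=r,\label{mode1}
\end{gather}
where
\[
r=f_1+B\int_0^zf_0-\tfrac12\big(B\theta_2'+\tfrac12Bw_2'+2B'\theta_2+B'w_2\big).
\]
By \eqref{weights}, Hardy's inequality, \eqref{wbound} and \eqref{Qhigh},
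\begin{equation}\label{r}
\beta^{-2}\int mr^2\le C\nu\cD+R^a\|f\|^2 .
\end{equation}
Since $v=w_1+\xi_1$ and $k^2+g+\frac12B^2=F$, the product of the brace in \eqref{mode1} with $v$ is pointwise at least $F\xi_1w_1$. Testing \eqref{mode1} with $v$ and using \eqref{xiw}, we get
\[
A(v)+\tfrac12\|Bv\|^2\le(r,v).
\]
To see that the left side is coercive, note that
\[
\int\Big(\frac32B'^2-\frac12gB^2\Big)v^2=-\int\Big(v'-\frac{B'}Bv\Big)BB'v\le\beta^2A(v)^{1/2}\|Bv\| .
\]
Lemma \ref{profile} gives $B'^2\ge\beta^4-\beta^2B^2-\pi^4$. Hence $\beta^2\|v\|^2\le C(A(v)+\|Bv\|^2)$, and so $\|v\|\le C\beta^{-2}\|r\|$.

Next test \eqref{mode1} with $mv$. We have $m''\le0$ and $m(\frac12B^2-g)\ge m\beta^2-C\beta^2$. Since $m\le k^2$, \eqref{xiw} gives $F(\xi_1,mw_1)\ge-C\beta^2\|v\|^2$. Therefore
\[
\int m(v'^2+\beta^2v^2)\le C\beta^2\|v\|^2+\int mrv ,
\]
and Young's inequality bounds the left side by $C\beta^{-2}\int mr^2$. Combining this with \eqref{wbound}, \eqref{Qhigh}, \eqref{mode0} and \eqref{r}, we arrive at
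\begin{equation}\label{second}
Q\le C\nu\cD+R^a\|f\|^2 .
\end{equation}

\noindent\textbf{Conclusion.} Fix $\nu$ so small that \eqref{first} and \eqref{second} give $\cD+Q\preceq\|f\|^2+\|f\|\|\Theta\|$. Since $\|\Theta\|\preceq\|f\|+(\cD+Q)^{1/2}$, we obtain $\|\na\theta\|\preceq\|f\|$. Thus the Fredholm operator $\cL:X\to X^*$, which has index zero, is invertible. For $f\in X^*$ we apply the estimate to $\theta-(-\Delta)^{-1}f$, whose image under $\cL$ lies in $L^2$. This shows that $\|\cL^{-1}\|_{X^*\to X}\preceq1$.

As before, $(S-S_0)\phi_*=k^{-1}e(z)\sin kx$, where now $k^2e+\Gamma e=-\Gamma B$. Testing with $e$ gives $\|e\|^2\le\int\gamma B'^2\preceq R^{-p}$, and \eqref{wbound} gives $\|e'\|\preceq1$. Hence $\|(S-S_0)\phi_*\|_\infty\preceq R^{-p/4}$. For $\phi=\phi_*+\theta$, problem \eqref{flux} reads
\[
\cL\theta=-J\big((S-S_0)\phi_*,\phi_*+\theta\big)-J(S\theta,\theta)\qquad\text{in }X^* .
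\]
For large $p$ the contraction principle gives a solution with $\|\na\theta\|\le1$. The contraction is uniform in $\beta$, so the solution depends continuously on $\beta$. By \eqref{param},
\[
\phi|_{z=0}=(1-\nu)R+\sqrt8\,\beta+O(R^{1/2}).
\]
This is smaller than $R$ at $\beta=\nu R/6$ and larger than $R$ at $\beta=\nu R$. We choose $\beta$ so that it equals $R$.

Finally let $\delta\to0$. Along a subsequence $\beta$ converges, $\phi$ and $\psi=S\phi$ converge weakly in $H^1$, and $\psi$ converges boundedly almost everywhere. So \eqref{flux}, the boundary values and the relation $\psi_{xx}+(\gamma\psi_z)_z=\phi_x$ pass to the limit. Since $\bar\psi=0$, the last relation is Darcy's law with a periodic pressure. The maximum principle gives $0\le\phi\le R$. Taking $\eta=\phi$ in \eqref{flux}, we find
\[
\Nu=F/R\ge\nu^2R/36 . \qedhere
\]
\end{proof}

\section{Conclusion and Remarks}

We have shown that the linear Nusselt law is attained by exact solutions of the Darcy--Boussinesq system. In laminates of high contrast, the largest possible transport is determined asymptotically up to a factor $9/8$, and the lower bound is realized by a roll that is stable in two dimensions. Its coefficient $1/8$ is more than three times the upper bound $9/256$ for a homogeneous isotropic layer with the same harmonic means. Disparity between the layers therefore provably increases the transport.

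Both results use a large horizontal permeability near the walls. In Theorem \ref{stable} the contrast must exceed a power of $R$, and in Theorem \ref{fixed} the function $K_h$ is unbounded. Whether $\sup\Nu\asymp R$ as $R\to\infty$ in a fixed medium with bounded coefficients, in particular in the homogeneous isotropic layer, remains open. We have not tried to optimize the exponent $p$. It would also be of interest to close the gap between $1/8$ and $9/64$, and to decide whether the rolls of Theorem \ref{stable} are stable under three-dimensional perturbations.

\end{document}
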